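\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\osc}{\mathfrak{osc}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ro}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\W}{\mathrm{C}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
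\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Conformally Einstein bi-invariant metrics]{Conformally Einstein bi-invariant metrics in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francis-Staite and Leistner determined the indecomposable bi-invariant metrics of index at most two that are locally conformal to an Einstein metric. We solve this problem in every signature and without assuming indecomposability. Besides the Einstein metrics there are exactly four types: metric Lie algebras with Killing form of rank one, double extensions by $\fsl_2\rr$ or $\so(3)$ subject to a Diophantine condition, $\fsl_2\cc$, and certain reductive products. The second type settles a case that had been left open. Its smallest indecomposable members that are not conformally flat have dimension $16$ for $\fsl_2\rr$ and $20$ for $\so(3)$. We also decide when the rescaling exists on the whole simply connected group. The proofs rest on a general result: a semi-Riemannian locally symmetric space is locally conformally Einstein if and only if it is Einstein or its Weyl tensor has a nonzero kernel.
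\end{abstract}

\subjclass[2020]{Primary: 53C50, 53C35, 53C18; Secondary: 22E60}
\keywords{Bi-invariant metrics, conformally Einstein metrics, symmetric spaces, Weyl nullity, double extensions}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

This paper determines the bi-invariant semi-Riemannian metrics on Lie groups that can be rescaled to Einstein metrics. A {\em metric Lie algebra} is a finite-dimensional real Lie algebra $\fg$ with a non-degenerate $\ad$-invariant symmetric bilinear form $\la.,.\ra$. The form extends to a bi-invariant metric $g$ on the simply connected Lie group $G$ of $\fg$. We call $\fg$ {\em conformally Einstein} if, near each point of $G$, some conformal rescaling of $g$ is Einstein, and {\em indecomposable} if it is not the orthogonal sum of two nonzero ideals. Throughout, $n\ge3$ is the dimension and $K=K_\fg$ is the Killing form.

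By a theorem of Medina and Revoy \cite{MR}, an indecomposable metric Lie algebra that is neither simple nor one-dimensional is a {\em double extension} $\fs^*\oplus\fh\oplus\fs$. Here $\fh$ is a smaller metric Lie algebra, and $\fs$ is simple or equal to $\rr$ and acts on $\fh$ through a representation $\delta$ by skew derivations (see Section~\ref{desec}). Francis-Staite and Leistner \cite{FL} studied the conformally Einstein property along this division. They settled the simple case. They showed that a double extension by a simple $\fs$ can be conformally Einstein only for $\fs=\fsl_2\rr$ or $\fs=\so(3)$, and left these two cases undecided. Among the double extensions by $\rr$ they treated the oscillator algebras and some of their extensions. This gave the answer for indecomposable algebras in the signatures $(1,n-1)$ and $(2,n-2)$, and they suggested that there might be no general pattern in higher signature. Later classifications that we know of, such as \cite{CGGV}, concern left-invariant metrics in dimension four.

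Our main result gives the answer in all signatures.

\begin{theorem}\label{maintheo}
A metric Lie algebra $\fg$ of dimension $n\ge3$ is conformally Einstein if and only if it is of one of the following mutually exclusive types.
\begin{enumerate}[(I)]
\item $\fg$ is Einstein, that is, $K$ is a (possibly zero) multiple of $\la.,.\ra$.
\item $K$ has rank one. Equivalently, $\fg$ is a double extension of a metric Lie algebra $\fh$ by $\rr$ and a derivation $\delta$ with
\[K_\fh=0,\qquad \tr(\delta\circ\ad_X^\fh)=0\ \text{ for all }X\in\fh,\qquad \tr(\delta^2)\neq0.\]
\item $\fg$ is a double extension of a (possibly zero) metric Lie algebra $\fh$ with $K_\fh=0$ by $\fs=\fsl_2\rr$ or $\fs=\so(3)$, and the dimensions $d_1,\dots,d_r$ of the irreducible summands of the $\fs^\cc$-module $\fh^\cc$ satisfy
\begin{equation}\label{dio}
\sum_{i=1}^r d_i\,(d_i^2-13)=0.
\end{equation}
\item $\fg=\fsl_2\cc$, and $\la.,.\ra$ is a multiple of the imaginary part of the complex Killing form.
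\item $\fg=\fg_1\oplus\fg_2$ is an orthogonal sum of ideals of dimensions $n_1,n_2>0$, where $\fg_1$ is semisimple, $\fg_2$ is $\rr$, $\fsl_2\rr$ or $\so(3)$, and for some $t\ne0$
\[K_{\fg_1}=t(n_1-1)\la.,.\ra|_{\fg_1},\qquad K_{\fg_2}=-t(n_2-1)\la.,.\ra|_{\fg_2}.\]
\end{enumerate}
\end{theorem}

The metric Lie algebras with zero Killing form, which include all nilpotent ones, are the input of (II) and (III), and we do not attempt to list them. Type (IV) is conformally flat and was found in \cite[Theorem 1.3]{FL}.\footnote{Numbered references to \cite{FL} are to the arXiv version of January 2019.} Type (V) is an instance of the conformally Einstein products of Gover and Leitner \cite{GL} and K\"uhnel and Rademacher \cite{KR}. The trace identity behind \eqref{dio} occurs in \cite[Lemma 5.4]{FL} as a necessary condition for $\fs^*$ to annihilate the Weyl tensor.

\begin{corollary}\label{maincor}
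A solvable metric Lie algebra is conformally Einstein if and only if its Killing form has rank at most one. A double extension of $\fh$ by a simple Lie algebra $\fs$ is conformally Einstein if and only if $\dim\fs=3$, $K_\fh=0$ and \eqref{dio} holds.
\end{corollary}

The first step of the proof applies to all locally symmetric spaces. Let $\ro$ be the Schouten tensor, $\W$ the Weyl tensor and
\[\cN=\{V\in TM\mid \W(V,.,.,.)=0\}\]
the {\em Weyl nullity} of $(M,g)$. A function $\sigma$ is an {\em Einstein scale} if
\begin{equation}\label{scale}
\nabla^2\sigma+\sigma\ro=\mu g\quad\text{for some function }\mu.
\end{equation}
Where $\sigma\neq0$, this says that $\sigma^{-2}g$ is Einstein. Gover and Nurowski \cite{GN} found tensorial conditions that are necessary for a metric to be conformally Einstein, and sufficient if $\W$ is generic; degenerate Weyl tensors in Riemannian signature were studied by Alt \cite{Alt}. On a locally symmetric space that is not Einstein, the first Gover--Nurowski condition demands $\cN\neq0$, which rules out genericity. In Section~\ref{symsec} we show that this condition is nevertheless sufficient.

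\begin{theorem}\label{symtheo}
For a connected semi-Riemannian locally symmetric space $(M,g)$ of dimension $n\ge 3$ the following are equivalent:
\begin{enumerate}
\item $(M,g)$ is locally conformally Einstein;
\item $(M,g)$ is Einstein or $\cN\neq0$;
\item there is $c\in\rr$ with $\W(X,Y)\circ\ro=c\,\W(X,Y)$ for all $X,Y$.
\end{enumerate}
If these conditions hold, $\W\ne0$ and $M$ is simply connected, then the Einstein scales form a vector space of dimension $1+\operatorname{rank}\cN$.
\end{theorem}

Earlier results on symmetric spaces were obtained through conformal holonomy, by Armstrong \cite[Section 7]{Arm} in the Riemannian case and by Leistner \cite{Lei} for the Lorentzian Cahen--Wallach spaces. Theorem~\ref{symtheo} is incompatible with \cite[Example 5.1]{FL}, which is presented as a metric Lie algebra with $\cN\ne0$ that is not conformally Einstein. However, the bracket of that example violates the Jacobi identity; see Remark~\ref{exrem}.

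After proving Theorem~\ref{maintheo} in Sections~\ref{liesec}--\ref{nilsec}, we turn in Section~\ref{exsec} to the existence of algebras of type (III).

\begin{theorem}\label{extheo}
Consider the metric Lie algebras of type {\rm(III)} with $\fh\ne0$.
\begin{enumerate}
\item None of them is conformally flat, and all have dimension $n\ge16$.
\item The least dimension of an indecomposable one is $16$ for $\fs=\fsl_2\rr$ and $20$ for $\fs=\so(3)$.
\item The indecomposable ones of signature $(3,n-3)$ are exactly the double extensions of a Euclidean abelian $\fh$ by $\so(3)$ that satisfy \eqref{dio} with all $d_i>1$. They exist for $n=20$, $n=21$ and all $n\geq188$.
\end{enumerate}
\end{theorem}

Finally we answer the global question, which was set aside in \cite{FL}.

\begin{theorem}\label{globaltheo}
Let $g$ be a bi-invariant metric on a simply connected Lie group $G$, and suppose that $g$ is not Einstein. Then $g$ is conformal to an Einstein metric on all of $G$ if and only if either $\fg$ is of type {\rm(II)} with $K$ positive semidefinite, or $\fg$ is of type {\rm(V)} with $\fg_2=\rr$ and $t\la.,.\ra$ negative definite on $\fg_2$. In both cases the Einstein metric can be chosen Ricci-flat.
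\end{theorem}

\section{Conformal Einstein metrics on locally symmetric spaces}\label{symsec}

In this section $(M,g)$ is connected and locally symmetric, so $\nabla\R=0$. We use $\R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(Y,Z)=\tr(X\mapsto\R(X,Y)Z)$, and we identify symmetric bilinear forms with self-adjoint endomorphisms. Put
\[(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y,\qquad (X\vee Y)Z=g(Y,Z)X+g(X,Z)Y.\]
The Schouten and Weyl tensors are determined by
\begin{equation}\label{weyl}
\Ric=(n-2)\ro+(\tr\ro)\,g,\qquad \R(X,Y)=\W(X,Y)+\ro X\wedge Y+X\wedge\ro Y.
\end{equation}
Both are parallel, so $\cN$ is a parallel subbundle of $TM$. By the symmetries of $\W$, it is the common kernel of the endomorphisms $\W(X,Y)$. Thus for $V\in\cN$,
\begin{equation}\label{RV}
\R(X,Y)V=g(Y,V)\ro X-g(X,V)\ro Y+g(Y,\ro V)X-g(X,\ro V)Y.
\end{equation}
For $\sigma\ne0$, the Schouten tensor of $\sigma^{-2}g$ is
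\begin{equation}\label{trafo}
\widehat\ro=\ro+\sigma^{-1}\nabla^2\sigma-\tfrac12\sigma^{-2}g(\nabla\sigma,\nabla\sigma)\,g,
\end{equation}
see \cite{BEG}; this is the origin of \eqref{scale}. We begin with the first obstruction of \cite{GN} in our setting.

\begin{lemma}\label{gradlemma}
The gradient of an Einstein scale is a section of $\cN$.
\end{lemma}

\begin{proof}
For $V=\nabla\sigma$, equation \eqref{scale} reads $\nabla_XV=\mu X-\sigma\ro X$. Since $\ro$ is parallel,
\[\R(X,Y)V=X(\mu)Y-Y(\mu)X-g(X,V)\ro Y+g(Y,V)\ro X.\]
By \eqref{weyl} this means $\W(X,Y)V=\theta(X)Y-\theta(Y)X$ with $\theta=d\mu+\ro(V,.)$. The trace over $X$ gives $0=(1-n)\theta(Y)$. Hence $\theta=0$ and $V\in\cN$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{keylemma}
Suppose that $\cN\neq0$.
\begin{enumerate}
\item There is a constant $\kappa$ with $\ro^2=\kappa\,\Id$.
\item If $\W\ne0$, there is a unique constant $c$ with $\W(X,Y)\circ\ro=c\,\W(X,Y)$ for all $X,Y$. Moreover, $\ro=-c\,\Id$ on $\cN$, and $\kappa=c^2$.
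\end{enumerate}
\end{lemma}

\begin{proof}
All tensors involved are parallel, so we may work at one point $p$. Let $0\ne V\in\cN_p$.

(1) As $\ro$ is self-adjoint, $[\ro,X\wedge Y]=\ro X\vee Y-X\vee\ro Y$. As it is parallel, it commutes with $\R(X,Y)$. Hence \eqref{weyl} gives
\begin{equation}\label{comm}
[\ro,\W(X,Y)]=X\vee\ro^2Y-\ro^2X\vee Y.
\end{equation}
For $X=V$ the left side vanishes. So in the symmetric algebra of $T_pM$, which is a polynomial ring, we have
\[V\cdot\ro^2Y=\ro^2V\cdot Y\quad\text{for all }Y.\]
Taking $Y\notin\rr V$ shows that $V$ divides $\ro^2V$, say $\ro^2V=\kappa V$. Cancelling $V$ then gives $\ro^2Y=\kappa Y$ for all $Y$.

(2) Let $A=\W(Z_1,Z_2)$ be any value of the Weyl tensor. By (1) and \eqref{comm}, $A$ commutes with $\ro$, so both $A$ and $A\ro$ are skew. Therefore the endomorphisms
\[B_Y=g(Y,V)\,A\ro+g(Y,\ro V)\,A\]
are skew. Since $\cN$ is parallel, $\R(X,Y)V$ lies in $\cN$ and is annihilated by $A$. Applying $A$ to \eqref{RV} thus gives $B_YX=B_XY$. The trilinear form $g(B_XY,Z)$ is now symmetric in $X,Y$ and skew in $Y,Z$, and so it is zero:
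\begin{equation}\label{Bzero}
g(Y,V)\,A\ro+g(Y,\ro V)\,A=0\quad\text{for all }Y.
\end{equation}
Choose $Y$ with $g(Y,V)=1$ and put $c=-g(Y,\ro V)$. Then $A\ro=cA$ for every $A$, and this determines $c$ because $\W\ne0$. For $A\neq0$, equation \eqref{Bzero} becomes $\ro V=-cV$. As $V\in\cN_p\setminus\{0\}$ was arbitrary, the remaining claims follow.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{symtheo}}]
Assume (1). If $g$ is not Einstein, it is not Einstein on any open set, so a local Einstein scale without zeros has a gradient that is not identically zero. Lemma~\ref{gradlemma} then gives (2).

Assume (2). If $g$ is Einstein or $\W=0$, then (3) is trivial. Otherwise it follows from Lemma~\ref{keylemma}.

Assume (3). If $\W=0$, then $g$ is locally conformally flat by the Weyl--Schouten theorem, since the Cotton tensor vanishes as well. So let $\W\ne0$ and put $\Q=\ro-c\,\Id$. By (3), the image of $\Q$ lies in $\cN$. Hence
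\[D_X(\sigma,V)=\big(X(\sigma)-g(X,V),\ \nabla_XV+\sigma\,\Q X\big)\]
defines a connection on the bundle $\rr\oplus\cN$. (It is the restriction of the tractor connection of \cite{BEG} to a subbundle.) Since $\Q$ is parallel and self-adjoint, its curvature is
\[\R^D(X,Y)(\sigma,V)=\big(0,\ \R(X,Y)V-g(Y,V)\Q X+g(X,V)\Q Y\big).\]
By Lemma~\ref{keylemma} we have $\ro V=-cV$ for $V\in\cN$, so \eqref{RV} shows that $\R^D=0$.

A parallel section $(\sigma,V)$ satisfies $V=\nabla\sigma$ and $\nabla^2\sigma+\sigma\ro=c\sigma g$. The local parallel section with value $(1,0)$ at $p$ therefore provides an Einstein scale without zeros near $p$. This proves (1).

Conversely, let $\sigma$ be any Einstein scale and $V=\nabla\sigma$. By Lemma~\ref{gradlemma}, $V$ is a section of $\cN$, and so is $\nabla_XV+\sigma\Q X=(\mu-c\sigma)X$ for all $X$. Since $\cN\neq TM$, we get $\mu=c\sigma$, that is, $(\sigma,V)$ is parallel. So the Einstein scales correspond bijectively to the parallel sections of a flat bundle of rank $1+\operatorname{rank}\cN$. This gives the last statement.
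\end{proof}

The sign of $\kappa$ divides the spaces in Theorem~\ref{symtheo} into three geometric classes.

\begin{proposition}\label{triprop}
A locally symmetric space that is not Einstein is locally conformally Einstein if and only if one of the following holds.
\begin{enumerate}[(a)]
\item It is locally a product of $(M_1,g_1)$ and $(M_2,g_2)$, of dimensions $n_1,n_2>0$, such that $\Ric^{g_1}=2c(n_1-1)g_1$ and $\R^{g_2}(X,Y)=-2c\,X\wedge Y$ for some $c\ne0$. In this case $\ro=c\,\Id$ on $TM_1$ and $\ro=-c\,\Id$ on $TM_2$.
\item $\W=0$ and $\ro^2=\kappa\,\Id$ with $\kappa<0$.
\item $\ro^2=0$ and, for all $X,Y,Z$,
\begin{equation}\label{modker}
\R(X,Y)Z\equiv\ro(Y,Z)X-\ro(X,Z)Y\mod\ker\ro.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{symtheo} and Lemma~\ref{keylemma}, the space is locally conformally Einstein if and only if (b) holds or there is $c\in\rr$ with
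\begin{equation}\label{ccond}
\ro^2=c^2\,\Id\quad\text{and}\quad\operatorname{im}(\ro-c\,\Id)\subset\cN.
\end{equation}
(If $\W=0$ and $\kappa\ge0$, take $c=\sqrt\kappa$.)

Let $c\ne0$ and $\ro^2=c^2\Id$. The eigenbundles $T_1$, $T_2$ of $\ro$ for $c$, $-c$ are nonzero, parallel, orthogonal and complementary. They therefore define a local product decomposition \cite{Wu}. By \eqref{weyl}, the factors have Ricci tensors $2c(n_1-1)g_1$ and $-2c(n_2-1)g_2$. Conversely, a product with these Ricci tensors has this Schouten tensor. The image of $\ro-c\,\Id$ is $T_2$. For $X\in T_2$, equation \eqref{weyl} gives $\W(X,Y)=0$ if $Y\in T_1$, and $\W(X,Y)=\R(X,Y)+2c\,X\wedge Y$ if $Y\in T_2$. Hence \eqref{ccond} with $c\neq0$ is equivalent to (a).

If $\ro^2=0$, then \eqref{weyl} and $[\ro,\R(X,Y)]=0$ give
\[\W(X,Y)\ro Z=\ro\big(\R(X,Y)Z-\ro(Y,Z)X+\ro(X,Z)Y\big).\]
Hence \eqref{ccond} with $c=0$ is equivalent to (c).
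\end{proof}

\section{Bi-invariant metrics}\label{liesec}

For left-invariant vector fields on a Lie group with bi-invariant metric one has
\begin{equation}\label{liecurv}
\nabla_XY=\tfrac12[X,Y],\qquad\R(X,Y)=-\tfrac14\ad_{[X,Y]},\qquad\Ric=-\tfrac14K.
\end{equation}
The metric is locally symmetric, its geodesics are the curves $s\mapsto x\exp(sX)$, and $\ro$ commutes with every $\ad_X$. We have to find the metric Lie algebras in each class of Proposition~\ref{triprop}. Both (a) and (c) contain a constant curvature condition, to which the following elementary lemma applies.

\begin{lemma}\label{cclemma}
Let $\beta$ be a non-degenerate invariant symmetric bilinear form on a real Lie algebra $\fs\ne0$. The identity
\begin{equation}\label{cceq}
[[X,Y],Z]=\beta(Y,Z)X-\beta(X,Z)Y
\end{equation}
holds if and only if $\fs=\rr$, or $\fs\in\{\fsl_2\rr,\so(3)\}$ and $\beta=\frac12K_\fs$.
\end{lemma}

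\begin{proof}
If \eqref{cceq} holds, the bracket $\Lambda^2\fs\to\fs$ is injective, so $\dim\fs\le3$. In dimension two the three-form $\beta([X,Y],Z)$ vanishes, so $\fs$ is abelian, contradicting injectivity. In dimension three $\fs=[\fs,\fs]$, so $\fs$ is simple.

For $\so(3)$ and $\beta=\frac12K_\fs$, identity \eqref{cceq} is the formula for the double cross product. By complexification it holds for $\fsl_2\cc$ with half its complex Killing form, and hence for $\fsl_2\rr$. In dimension three \eqref{cceq} determines $\beta$, and in dimension one both sides vanish.
\end{proof}

We shall also use Levi's theorem and the following standard facts \cite[Chapter I, \S\S5--6]{Bou}. A Lie algebra is semisimple if and only if $K$ is non-degenerate. The kernel of $K$ is a solvable ideal. The radical of $\fg$ is $K$-orthogonal to $[\fg,\fg]$.

\section{Reductive metric Lie algebras}\label{redsec}

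Classes (a) and (b) lead to reductive Lie algebras.

\begin{proposition}\label{redprop}
A metric Lie algebra satisfies (a) of Proposition~\ref{triprop} if and only if it is of type {\rm(V)}. It satisfies (b) if and only if it is of type {\rm(IV)}.
\end{proposition}

\begin{proof}
Assume (a) and put $t=-8c$. The eigenspaces $\fg_1$, $\fg_2$ of $\ro$ are orthogonal ideals. By \eqref{liecurv}, the conditions on the factors say that $K_{\fg_1}=t(n_1-1)\la.,.\ra$ and that $\fg_2$ satisfies \eqref{cceq} with $\beta=-t\la.,.\ra$. By Lemma~\ref{cclemma}, the latter means that $\fg_2$ is $\rr$, $\fsl_2\rr$ or $\so(3)$, with $K_{\fg_2}=-t(n_2-1)\la.,.\ra$. If $n_1>1$, then $\fg_1$ is semisimple and $\fg$ is of type (V). If $n_1=1$, then $n_2=3$ because $n\geq3$, and we obtain type (V) by exchanging the ideals and replacing $t$ by $-t$. The same equivalences show that type (V) satisfies (a).

Assume (b). Then $J=\ro/\sqrt{-\kappa}$ is a complex structure commuting with all $\ad_X$, so $\fg$ is a complex Lie algebra. As $\tr\ro=0$, the Killing form is a nonzero multiple of $\la J.,.\ra$, so $\fg$ is semisimple. Suppose that $X,Y$ commute and are linearly independent over $\cc$. Then
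\[0=\R(X,Y)=\sqrt{-\kappa}\,(JX\wedge Y+X\wedge JY),\]
which is impossible because $X,JX,Y,JY$ are independent over $\rr$. Hence $\fg$ has complex rank one, that is, $\fg=\fsl_2\cc$. If $K^\cc$ is the complex Killing form, then $\la.,.\ra$ is a multiple of $K(J.,.)=-2\operatorname{Im}K^\cc$.

Conversely, let $\la.,.\ra=\operatorname{Im}K^\cc$ on $\fsl_2\cc$. Then $K^\cc=\la J.,.\ra+\mathrm{i}\la.,.\ra$, and the complex version of \eqref{cceq} gives $\R(X,Y)=-\frac18(JX\wedge Y+X\wedge JY)$. So $\ro=-\frac18J$ and $\W=0$. Condition (b) is unaffected by multiplying the metric by a nonzero constant.
\end{proof}

\section{Nilpotent Ricci tensors and double extensions}\label{nilsec}

\subsection{Double extensions}\label{desec}

Let $\fh$ be a metric Lie algebra and $\fs$ a Lie algebra with a possibly degenerate invariant symmetric bilinear form $b$. Let $\delta:S\mapsto\delta_S$ be a homomorphism from $\fs$ to the skew derivations of $\fh$. The {\em double extension} of $\fh$ by $\fs$ is the space $\fg=\fs^*\oplus\fh\oplus\fs$, in which $\fs$ is a subalgebra, $\fs^*$ commutes with $\fs^*\oplus\fh$, and
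\[[S,\xi]=-\xi\circ\ad_S,\qquad[S,X]=\delta_SX,\qquad[X,Y]=\la\delta_\bullet X,Y\ra_\fh+[X,Y]_\fh\]
for $S\in\fs$, $\xi\in\fs^*$ and $X,Y\in\fh$. Here $\la\delta_\bullet X,Y\ra_\fh\in\fs^*$ is the form $S\mapsto\la\delta_SX,Y\ra_\fh$. The scalar product is given by
\[\la\xi+X+S,\ \xi+X+S\ra=2\xi(S)+\la X,X\ra_\fh+b(S,S).\]
We write $q:\fg\to\fs$ for the projection, which is a homomorphism. The adjoint representation preserves the flag $\fs^*\subset\fs^*\oplus\fh\subset\fg$. Taking traces on the three quotients gives
\begin{equation}\label{killing}
\begin{aligned}
K(\xi,.)&=0,&K(X,Y)&=K_\fh(X,Y),\\
K(S,X)&=\tr(\delta_S\circ\ad^\fh_X),\qquad&K(S,T)&=2K_\fs(S,T)+\tr(\delta_S\circ\delta_T).
\end{aligned}
\end{equation}
The following way of recognising a double extension is due to Medina and Revoy \cite{MR}.

\begin{lemma}\label{reclemma}
Let $\fr$ be an ideal of a metric Lie algebra $\fg$ with $\fr^\perp\subset\fr$, and let $\fs$ be a subalgebra complementary to $\fr$. Then $\fg$ is a double extension of $\fh=\fr/\fr^\perp$ by $\fs$, with $\fr=\fs^*\oplus\fh$.
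\end{lemma}

\begin{proof}
The scalar product identifies the totally null ideal $\fr^\perp$ with $\fs^*$ as an $\fs$-module. So $\fr^\perp\oplus\fs$ is non-degenerate. Its orthogonal space is an $\fs$-invariant complement of $\fr^\perp$ in $\fr$, which we identify with $\fh$. Put $\delta_S=\ad_S|_\fh$ and $b=\la.,.\ra|_\fs$. Invariance of the scalar product gives $[\fr^\perp,\fr]=0$ and $\la[X,Y],S\ra=\la\delta_SX,Y\ra$ for $X,Y\in\fh$. These are the required relations.
\end{proof}

\begin{lemma}\label{nillemma}
Let $\fg$ be a metric Lie algebra with $K\ne0$, and put $\fr=\ker K$. Then (c) of Proposition~\ref{triprop} holds if and only if $\fr^\perp\subset\fr$ and either $\dim(\fg/\fr)=1$, or $\fg/\fr\in\{\fsl_2\rr,\so(3)\}$ and $K$ is the pull-back of $\frac{n-2}{2}K_{\fg/\fr}$.
\end{lemma}

\begin{proof}
Nilpotent maps are trace-free. So by \eqref{weyl}, $\ro^2=0$ if and only if $\Ric^2=0$, and in this case
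\begin{equation}\label{PK}
\ro=-\tfrac1{4(n-2)}K.
\end{equation}
The Ricci endomorphism has kernel $\fr$ and image $\fr^\perp$, so $\Ric^2=0$ means $\fr^\perp\subset\fr$. By \eqref{liecurv} and \eqref{PK}, condition \eqref{modker} says that $\fg/\fr$ satisfies \eqref{cceq} for the non-degenerate form $\beta$ induced by $\frac1{n-2}K$. Now apply Lemma~\ref{cclemma}.
\end{proof}

\subsection{Double extensions by simple Lie algebras}

\begin{lemma}\label{diolemma}
Let $\fg$ be a double extension of $\fh$ by $\fs\in\{\fsl_2\rr,\so(3)\}$. Then $K=\frac{n-2}2\,q^*K_\fs$ if and only if $K_\fh=0$ and \eqref{dio} holds.
\end{lemma}

\begin{proof}
Let $m=\dim\fh=n-6$. By \eqref{killing}, the equation $K=\frac{n-2}2q^*K_\fs$ is equivalent to the three conditions
\[K_\fh=0,\qquad K(\fs,\fh)=0,\qquad\tr(\delta_S\circ\delta_T)=\tfrac m2K_\fs(S,T).\]
The first implies the second. Indeed, if $K_\fh=0$, then $\fh$ is solvable, so $\fs^*\oplus\fh$ is a solvable ideal and is $K$-orthogonal to $[\fg,\fg]\supset\fs$.

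Both sides of the third condition extend to invariant forms on $\fs^\cc=\fsl_2\cc$, and such forms are unique up to scale. It therefore suffices to take $S=T=H=\operatorname{diag}(1,-1)$, for which $K_\fs(H,H)=8$. On the irreducible module of dimension $d$, the eigenvalues of $H$ are $d-1,d-3,\dots,1-d$, and their squares add up to $\frac13d(d^2-1)$. So the third condition reads $\frac13\sum d_i(d_i^2-1)=4\sum d_i$, which is \eqref{dio}.
\end{proof}

\begin{proposition}\label{threeprop}
A metric Lie algebra satisfies (c) of Proposition~\ref{triprop} with $K$ of rank three if and only if it is of type {\rm(III)}.
\end{proposition}

\begin{proof}
Assume (c) with $K$ of rank three. By Lemma~\ref{nillemma}, the solvable ideal $\fr=\ker K$ contains $\fr^\perp$ and has a simple quotient. So it is the radical, and it has a complementary subalgebra $\fs$ by Levi's theorem. By Lemma~\ref{reclemma}, $\fg$ is a double extension by $\fs$, and $K=\frac{n-2}2q^*K_\fs$. By Lemma~\ref{diolemma} it is of type (III).

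Conversely, type (III) has $K=\frac{n-2}2q^*K_\fs$. So $\fr=\fs^*\oplus\fh$ contains $\fr^\perp=\fs^*$, and Lemma~\ref{nillemma} gives (c).
\end{proof}

\begin{remark}\label{explicit}
In type (III) a rescaling can be written down, which confirms sufficiency independently of Theorem~\ref{symtheo}. Realise $\fs$ as $\fsl_2\rr$ or $\su(2)$, integrate $q$ to a homomorphism $\pi$ from $G$ to $\mathrm{SL}_2\rr$ or $\mathrm{SU}(2)$, and put $\sigma=\tr\circ\,\pi$. For $S=q(X)$ we have $S^2=\frac18K_\fs(S,S)\,\Id$. Hence
\[\nabla^2\sigma|_x(X,X)=\tfrac{d^2}{ds^2}\Big|_{s=0}\tr\big(\pi(x)e^{sS}\big)=\tfrac18K_\fs(S,S)\,\sigma(x)=-\sigma(x)\,\ro(X,X)\]
by \eqref{PK}. The gradient of $\sigma$ is tangent to $\fs^*$ and thus null. By \eqref{trafo}, the metric $\sigma^{-2}g$ is Ricci-flat where it is defined.
\end{remark}

\begin{remark}\label{exrem}
In \cite[Example 5.1]{FL} the data are $\fs=\so(3)$, $\fh=\rr^3$ and $\delta_S=\frac{\sqrt6}2S$. The factor makes the trace condition in Lemma~\ref{diolemma} hold. But $[\delta_S,\delta_T]=\frac32[S,T]$ differs from $\delta_{[S,T]}$, so the Jacobi identity fails on $\fs\times\fs\times\fh$. Because a representation of $\fs$ cannot be rescaled, the trace condition is the arithmetic condition \eqref{dio}.
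\end{remark}

\subsection{Double extensions by $\rr$}

\begin{proposition}\label{oneprop}
If $K$ has rank one, then $\fg$ is solvable and satisfies (c) of Proposition~\ref{triprop}. Moreover, the two descriptions of type {\rm(II)} are equivalent.
\end{proposition}

\begin{proof}
If $K$ has rank one, the solvable ideal $\fr=\ker K$ has codimension one. So $\fg$ is solvable and $[\fg,\fg]\subset\fr$. Then $\fr^\perp$ lies in $[\fg,\fg]^\perp$, which is the centre, and the centre lies in $\ker K$. Hence $\fr^\perp\subset\fr$, and (c) holds by Lemma~\ref{nillemma}.

Any line complementary to $\fr$ is a subalgebra, so Lemma~\ref{reclemma} presents $\fg$ as a double extension by $\fs=\rr$ with $\ker K=\fs^*\oplus\fh$. By \eqref{killing}, this equality is equivalent to the three conditions in (II). In particular, these conditions imply that $K$ has rank one.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{maintheo}}]
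By \eqref{liecurv}, type (I) is the Einstein case. If $\fg$ is not Einstein, it is conformally Einstein precisely when it belongs to one of the classes of Proposition~\ref{triprop}. By Proposition~\ref{redprop}, classes (a) and (b) are types (V) and (IV). In class (c), $K$ has rank one or three by Lemma~\ref{nillemma}, and these two cases are types (II) and (III) by Propositions~\ref{oneprop} and~\ref{threeprop}. In types (II)--(V), $\ro$ is not a multiple of the identity, and the types are distinguished by the sign of $\kappa$ and the rank of $K$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{maincor}}]
The solvable algebras in Theorem~\ref{maintheo} are those with $K=0$ and those of type (II). This is the first claim.

In the second claim, sufficiency is part of Theorem~\ref{maintheo}. So let $\fg$ be a conformally Einstein double extension of $\fh$ by a simple $\fs$. It is not solvable. It is not reductive either, because $\fs^*$ is a non-central abelian ideal. Hence it is of type (III), possibly with respect to another presentation. Thus $\fr=\ker K$ is the radical, $\fg/\fr$ is simple of dimension three, and $K$ is the pull-back of $\frac{n-2}2K_{\fg/\fr}$. The projection $q$ vanishes on the radical, so it induces a surjection $\fg/\fr\to\fs$, which must be an isomorphism. Now Lemma~\ref{diolemma} applies to the given presentation.
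\end{proof}

\section{Examples and global rescalings}\label{exsec}

\subsection{The smallest algebras of type (III)}

For $\fg$ of type (III), let $\fh_0\subset\fh$ be the subspace annihilated by $\delta(\fs)$. It is the centraliser of $\fs$ in $\fg$. All $\fs$-modules are self-dual, so the isotypic components of $\fh$ are mutually orthogonal and non-degenerate. In particular, $\fh_0$ is non-degenerate.

\begin{lemma}\label{indlemma}
An algebra $\fg$ of type {\rm(III)} is decomposable if and only if $\fh_0$ contains a nonzero non-degenerate ideal of $\fg$.
\end{lemma}

\begin{proof}
Such an ideal and its orthogonal space decompose $\fg$. Conversely, let $\fg=\fg'\oplus\fg''$ be an orthogonal sum of nonzero ideals. The quotient of $\fg$ by its radical is simple, so one summand, say $\fg''$, is solvable. The projection of $\fs$ to $\fg''$ is then zero. Hence $\fs\subset\fg'$ and $\fg''\subset\fh_0$.
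\end{proof}

For $d=1,2,3,4,5$ the values of $d(d^2-13)$ are $-12,-18,-12,12,60$.

\begin{example}\label{so3ex}
The real irreducible modules of $\so(3)=\su(2)$ include $\rr^3$, $\rr^5$, $\rr^4=\cc^2$ and $\rr^8=S^3\cc^2$, each with an invariant Euclidean scalar product. Consider the abelian metric Lie algebras
\[\fh_{14}=\rr^8\oplus\rr^3\oplus\rr^3,\qquad\fh_{15}=\rr^5\oplus\rr^4\oplus\rr^3\oplus\rr^3.\]
Their lists $(d_i)$ are $(4,4,3,3)$ and $(5,2,2,3,3)$, and both satisfy \eqref{dio}. The double extensions by $\so(3)$ are of type (III) and have signatures $(3,17)$ and $(3,18)$. They are indecomposable because $\fh_0=0$.
\end{example}

The {\em oscillator algebra} $\osc_\Phi=\rr e_-\oplus U\oplus\rr e_+$ is the double extension of an abelian metric Lie algebra $U$ by $\rr e_+$, where $e_+$ acts by $\Phi\in\so(U)$.

\begin{example}\label{sl2ex}
Equip $U=S^3\rr^2\otimes\rr^2$ with the tensor product of the $\fsl_2\rr$-invariant symplectic forms, which is a scalar product. Let $\Phi=\Id\otimes N$, where $N\in\fsl_2\rr$ is nonzero and nilpotent, and let $\fh=\osc_\Phi$. Since $\Phi^2=0$, equation \eqref{killing} gives $K_\fh=0$. Let $\fs=\fsl_2\rr$ act on the first factor of $U$ and trivially on $e_\pm$. This action commutes with $\Phi$, so it is by skew derivations of $\fh$. The list $(d_i)=(4,4,1,1)$ satisfies \eqref{dio}, and we obtain an algebra $\fg$ of type (III) and dimension $16$.

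Here $\fh_0$ is spanned by $e_-$ and $e_+$. As $[e_-,U]=0$ and $0\ne[e_+,U]\subset U$, every ideal of $\fg$ inside $\fh_0$ lies in the null line $\rr e_-$. By Lemma~\ref{indlemma}, $\fg$ is indecomposable.
\end{example}

\begin{proof}[{\bf Proof of Theorem~\ref{extheo}}]
(1) By \eqref{PK} we have $\ro=-\frac18q^*K_\fs$. For $X\in\fh$ and $S\in\fs$, equations \eqref{weyl} and \eqref{liecurv} then give
\[\W(X,S)S=-\tfrac14\delta_S^2X+\tfrac18K_\fs(S,S)X.\]
If $\W=0$, complexification yields $\delta_H^2=4\,\Id$ for $H=\operatorname{diag}(1,-1)$. This is impossible, because $H$ has the eigenvalue $0$ or $1$ on every nonzero module.

For even $d$, the invariant bilinear form on the irreducible $\fsl_2\cc$-module of dimension $d$ is skew, so this module has even multiplicity in $\fh^\cc$. Denote the multiplicity by $2a_d$ for even $d$ and by $a_d$ for odd $d$. With $m=\dim\fh$, condition \eqref{dio} reads
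\begin{equation}\label{meq}
m=\tfrac1{12}\sum d_i(d_i^2-1)=a_2+2a_3+10a_4+10a_5+35a_6+28a_7+\cdots,
\end{equation}
where the omitted coefficients exceed $28$. The terms of \eqref{dio} with $d_i\le3$ are negative, so some $d_i$ is at least $4$. Hence $m\ge10$ and $n\ge16$.

(2) In view of (1) and the two examples, it remains to show that $\fg$ is decomposable if $\fs=\so(3)$ and $0<m\le13$. In this range \eqref{meq} gives $a_4+a_5=1$, $a_2+2a_3\le3$ and $a_d=0$ for $d\ge6$. Condition \eqref{dio} becomes $a_1+3a_2+a_3=2a_4+5a_5$. The solutions $(a_1,a_2,a_3)$ are
\begin{align*}
&(2,0,0),\ (1,0,1)&&\text{if }a_4=1,\\
&(5,0,0),\ (4,0,1),\ (2,1,0),\ (1,1,1)&&\text{if }a_5=1.
\end{align*}
For $\so(3)$, the numbers $a_d$ are the multiplicities of the real irreducible modules. So in each case $\fh_0\ne0$, and its orthogonal space in $\fh$ is an orthogonal sum of pairwise inequivalent irreducible modules $U_j$. Each $U_j$ is definite, since $\so(3)$ is compact.

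Let $X\in\fh_0$. Then $\ad^\fh_X$ commutes with $\delta(\fs)$, so it preserves $\fh_0$ and each $U_j$. We claim that it vanishes on every $U_j$. If $a_2=a_4=0$, then $U_j$ has odd dimension, so the skew map $\ad_X^\fh|_{U_j}$ has a kernel and is zero by irreducibility. Otherwise $\dim\fh_0\le2$, so the metric Lie algebra $\fh_0$ is abelian. Then
\[0=K_\fh(X,X)=\sum_j\tr\big((\ad^\fh_X|_{U_j})^2\big).\]
The square of a nonzero skew map of a definite space has negative trace, so the claim follows again. Since also $\la\delta_\bullet X,.\ra_\fh=0$, the subalgebra $\fh_0$ is an ideal of $\fg$. By Lemma~\ref{indlemma}, $\fg$ is decomposable.

(3) The signature is $(3,n-3)$ exactly when $\fh$ is Euclidean. Then $K_\fh=0$ means that $\fh$ is abelian. As $\delta\ne0$ by \eqref{dio}, the algebra $\fs$ embeds into the compact algebra $\so(\fh)$, so $\fs=\so(3)$. Now $\fh_0$ is central in $\fg$, and by Lemma~\ref{indlemma}, $\fg$ is indecomposable if and only if $\fh_0=0$.

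Finally, \eqref{dio} is preserved under direct sums. Every integer $m\ge182$ has the form $14k+15l$ with integers $k,l\ge0$, so sums of copies of $\fh_{14}$ and $\fh_{15}$ realise all $n\ge188$.
\end{proof}

\subsection{Double extensions of the oscillator algebras}

Let $\Phi,\Psi\in\so(U)$ commute, with $U$ of any signature. Extend $\Psi$ to a derivation of $\osc_\Phi$ by $\Psi(e_\pm)=0$, and let $\fg_{\Psi,\Phi}$ be the resulting double extension of $\osc_\Phi$ by $\rr$. For this family only necessary conditions were given in \cite[Theorem 6.1]{FL}.

\begin{corollary}
The algebra $\fg_{\Psi,\Phi}$ is conformally Einstein if and only if $\tr(\Phi^2)\tr(\Psi^2)=\big(\tr(\Phi\Psi)\big)^2$.
\end{corollary}

\begin{proof}
The algebra is solvable. By \eqref{killing}, applied twice, its Killing form descends to a two-dimensional quotient, on which its matrix has diagonal entries $\tr(\Phi^2)$, $\tr(\Psi^2)$ and off-diagonal entry $\tr(\Phi\Psi)$. Now use Corollary~\ref{maincor}.
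\end{proof}

\begin{remark}
Two points should be noted when comparing with \cite[Section 6]{FL}. First, the eigenvector condition in \cite[Theorem 6.1]{FL} is not necessary, because the vector $W$ in its proof may be zero.

Second, let $N\in\so(1,2)$ be nonzero and nilpotent, and let $\Phi\in\so(n-5)$ be invertible, with $n\geq7$ odd. Then $\osc_{N\oplus\Phi}$ is of type (II) and has signature $(2,n-2)$. Its centre is totally null, so by \cite{Med} it could only decompose into two Lorentzian oscillator algebras of even dimension; hence it is indecomposable. Lemma~\ref{reclemma} with $\fr=(\ker N)^\perp$ shows that it is also a double extension of $\osc_\Phi\oplus\rr$. These algebras must therefore be exempted from \cite[Theorem 6.2]{FL}. They are covered by \cite[Theorem 1.6]{FL} if singular endomorphisms are allowed there.
\end{remark}

\subsection{Global rescalings}

\begin{proof}[{\bf Proof of Theorem~\ref{globaltheo}}]
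In both cases named in the theorem we can write $\ro=cg-\alpha\otimes\alpha$, where $\alpha\in\fg^*$ vanishes on $[\fg,\fg]$ and $g(\alpha,\alpha)=2c$. In type (II) this holds with $c=0$, by \eqref{PK} and the proof of Proposition~\ref{oneprop}. In type (V) it holds with $c=-t/8$, since $\ro-cg$ vanishes on $\fg_1$ and equals $\frac t4\la.,.\ra$ on $\fg_2$. By \eqref{liecurv}, the left-invariant form $\alpha$ is parallel, so $\alpha=du$ for a function $u$ on $G$. The positive function $\sigma=e^u$ satisfies $\nabla^2\sigma=\sigma\,\alpha\otimes\alpha$, and \eqref{trafo} gives $\widehat\ro=0$.

Conversely, let $\sigma$ be an Einstein scale on $G$ without zeros. For a null vector $X\in\fg$, the function $f(s)=\sigma(\exp sX)$ satisfies
\[f''=-\ro(X,X)\,f=\tfrac{1}{4(n-2)}K(X,X)\,f\]
on all of $\rr$. Since $f$ has no zeros, $K(X,X)\ge0$. By Theorem~\ref{maintheo}, it now suffices to find a null vector $X$ with $K(X,X)<0$ in each remaining case. We use that the Killing form of a nonzero real semisimple Lie algebra takes negative values.

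In type (III), and in type (II) with $K$ negative semidefinite, there is $S\in\fs$ with $K(S,S)<0$. Take $X=\xi+S$, where $\xi\in\fs^*$ satisfies $2\xi(S)=-b(S,S)$. In type (IV), take any nonzero $X\in\su(2)$. In type (V) there is $X_1\in\fg_1$ with $t\la X_1,X_1\ra=-1$. Outside the case named in the theorem, there is also $X_2\in\fg_2$ with $t\la X_2,X_2\ra=1$. Then $X=X_1+X_2$ is null, and $K(X,X)=-(n_1-1)-(n_2-1)<0$.
\end{proof}

\end{document}
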